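# Optimal Rates of Convergence for High-Dimensional Distance Correlation Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bias-corrected distance correlation is commonly calibrated by a normal law when testing the independence of two high-dimensional random vectors. We determine the accuracy of this calibration. Under the moment assumptions of Gao, Fan, Lv and Shao, we bound the Kolmogorov distance by the sum of a skewness term and a Lyapunov ratio, and show that neither can be improved. For Gaussian and many other vectors of dimensions $p$ and $q$, the error has exact order $n^{-1}+(pq)^{-1/2}$ for all $n,p,q$. The bound also gives a central limit theorem under a weaker moment condition, together with a converse. These results rest on a weighted chi-square approximation whose error is $O(n^{-1})$ under fourth moments and a mild spectral condition, uniformly in the dimensions. No smoothness of the underlying distributions is needed.

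## 1. Introduction

Testing whether two large random vectors are independent is a routine step in data analysis. Distance correlation (Székely, Rizzo and Bakirov, 2007) is widely used for this purpose because it vanishes only under independence. The null distribution of its bias-corrected version (Székely and Rizzo, 2013, 2014) has been studied in several regimes. In fixed dimensions the limit is a weighted sum of centered chi-square variables (Huo and Székely, 2016), whose weights can be estimated consistently (Edelmann, 2026). When the sample size and the dimensions both grow, the limit is normal (Zhu et al., 2020; Gao et al., 2021).

Less is known about the accuracy of these limits. For Gaussian vectors with bounded spectra, Gao et al. (2021) obtained the rate $n^{-1/5}+(pq)^{-1/5}$. Han and Shen (2021) obtained $\min(n,p,q)^{-1/6}$ for the distance covariance, also under alternatives, and posed the problem of finding the optimal rate. Liu, Shao and Shi (2025) improved the null bound using exchangeable pairs. Their rate, which we quote from memory without having consulted the text, is $n^{-1/2}+(pq)^{-1/2}$ in the Gaussian case. The general bound of Döbler (2023) for degenerate U-statistics also contains a term of order at least $n^{-1/2}$.

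Our first contribution is to find the optimal rate under the null hypothesis. The sample size enters at order $n^{-1}$, and the rate $n^{-1}+(pq)^{-1/2}$ is matched by a lower bound (Theorems 3 and 4 and Proposition 1). The general bound also weakens the moment condition in the central limit theorem of Gao et al. (2021), and shows that their other condition is then necessary (Theorem 1).

Our second contribution is an approximation that covers fixed and diverging dimensions at once. Theorem 2 shows that the weighted chi-square law is accurate to order $n^{-1}$ in both cases.

The work closest to ours in method is Bentkus and Götze (1999), which proves $O(n^{-1})$ bounds for degenerate U-statistics of order two. Those bounds do not apply here, for two reasons: 1) their constants degenerate as individual eigenvalues tend to zero, which all eigenvalues do in the normal regime; 2) distance correlation is a ratio of U-statistics of order four, and in general differs from its quadratic part by a term of order $n^{-1/2}$.

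We borrow the symmetrization of Götze (1979). From Bentkus and Götze (1996, 1999) we borrow the multiplicative inequality, its integration over level sets, and the reduction to a well-conditioned matrix. We also use Gaussian replacement, as in Huang et al. (2023). The additional ingredients are a dimension-free nondegeneracy estimate, a randomization that leaves the denominator fixed, and Taylor bounds that retain the decay of the characteristic function.

Section 2 fixes the notation, Section 3 states the results, and Section 4 discusses their scope. The proofs are in Appendices A–C.

## 2. Distance correlation and known approximations

### 2.1. Bias-corrected distance correlation

Throughout, $X\in\mathbb R^p$ and $Y\in\mathbb R^q$ are **independent** and nonconstant, and
$$\mathbb E\|X\|^r+\mathbb E\|Y\|^r<\infty,\qquad r=2+2\tau,\quad 0<\tau\le1 .$$
Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be independent copies of $Z=(X,Y)$, where $n\ge4$. For $k\ne l$ put
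$$A^*_{kl}=\|X_k-X_l\|-\frac{\sum_i\|X_i-X_l\|+\sum_j\|X_k-X_j\|}{n-2}+\frac{\sum_{i,j}\|X_i-X_j\|}{(n-1)(n-2)},$$
and define $B^*_{kl}$ likewise from the $Y_i$. Let $\mathcal V_n^*(X,Y)=\{n(n-3)\}^{-1}\sum_{k\ne l}A^*_{kl}B^*_{kl}$ and $\mathcal V_n^*(X)=\mathcal V_n^*(X,X)$. The test statistic and its normal approximation error are
$$T_n=\binom n2^{1/2}\frac{\mathcal V_n^*(X,Y)}{\sqrt{\mathcal V_n^*(X)\mathcal V_n^*(Y)}},\qquad \Delta_n=\sup_x|\mathbb P(T_n\le x)-\Phi(x)|,$$
with $T_n=0$ if the denominator vanishes.

The double-centered distance and the distance variance are
$$d(x,x')=\|x-x'\|-\mathbb E\|x-X\|-\mathbb E\|X-x'\|+\mathbb E\|X_1-X_2\|,\qquad \mathcal V^2(X)=\mathbb E\,d(X_1,X_2)^2 .$$
Put $a=-d/\mathcal V(X)$, and define $b$ likewise for $Y$. Write $a_{ij}=a(X_i,X_j)$, $b_{ij}=b(Y_i,Y_j)$ and $h_{ij}=h(Z_i,Z_j)=a_{ij}b_{ij}$.

Euclidean distance has negative type (Lyons, 2013), so $a$, $b$ and $h$ are positive semidefinite kernels. Let $\nu_1\ge\nu_2\ge\dots\ge0$ be the eigenvalues of the integral operator with kernel $h$. They are products of eigenvalues of $a$ and $b$, and $\sum_j\nu_j^2=1$. Define
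$$\gamma_3=\sum_j\nu_j^3=\mathbb E[h_{12}h_{23}h_{31}],\qquad \gamma_4=\sum_j\nu_j^4=\mathbb E[h_{12}h_{23}h_{34}h_{41}],$$
$$\beta_X=\mathbb E|a_{12}|^r,\qquad \beta_Y=\mathbb E|b_{12}|^r,\qquad \beta=\beta_X\beta_Y,\qquad L=\frac{\sqrt\beta}{n^\tau}.$$
Note that $\beta_X,\beta_Y\ge1$ and $\gamma_3^2\le\gamma_4\le\gamma_3^{4/3}\le1$.

### 2.2. Known distributional properties

In this notation, Theorem 1 of Gao et al. (2021) states that $T_n$ is asymptotically standard normal if $\beta/n^\tau\to0$ and $\gamma_4\to0$. Their Theorem 3 states that
$$\Delta_n\le C\big\{\gamma_4^{(1+\tau)/2}+\beta/n^\tau\big\}^{1/(3+2\tau)}.\tag{1}$$
For a fixed distribution, the limit of $T_n$ is instead
$$Q=2^{-1/2}\sum_j\nu_j(G_j^2-1),$$
where the $G_j$ are independent standard normal variables.

## 3. High-dimensional distance correlation inference

### 3.1. Asymptotic distributions

**Theorem 1.** *Let the dimensions and distributions vary with $n$, with $\tau$ fixed and $\beta=o(n^{2\tau})$. Then $T_n$ converges in distribution to $\mathcal N(0,1)$ if and only if $\gamma_4\to0$.*

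The admissible size of $\beta$ is the square of that in Gao et al. (2021). Theorem 4(ii) below shows that $o(n^{2\tau})$ cannot be replaced by $O(n^{2\tau})$.

### 3.2. Rates of convergence

**Theorem 2.** *Suppose that, for some $\delta>0$,*
$$\sum_{j\ge13}\nu_j^2\ge\delta .\tag{2}$$
*Then, with $C$ depending only on $\tau$ and $\delta$,*
$$\sup_x|\mathbb P(T_n\le x)-\mathbb P(Q\le x)|\le CL .$$

Condition (2) places no lower bound on any single eigenvalue. It holds with $\delta=1/2$ whenever $\gamma_4\le1/48$, since $\sum_{j\le12}\nu_j^2\le\sqrt{12\gamma_4}$. It also holds for every fixed distribution with $\nu_{13}>0$. The remaining results do not assume it.

**Theorem 3.** *There are $c,C>0$, depending only on $\tau$, such that*
$$c\gamma_3-CL\le\Delta_n\le C(\gamma_3+L)\tag{3}$$
*and*
$$\sup_x\Big|\mathbb P(T_n\le x)-\Phi(x)+\frac{\sqrt2}{3}\gamma_3(x^2-1)\Phi'(x)\Big|\le C(\gamma_4+L).\tag{4}$$
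*In particular, $|\Delta_n-\gamma_3/(3\sqrt\pi)|\le C(\gamma_4+L)$.*

Since $\gamma_3\le\gamma_4^{1/2}$, the bound (3) improves both terms of (1) under the same assumptions.

### 3.3. Optimality

The lower bound in (3) shows that the term $\gamma_3$ is needed. The next theorem concerns the term $L$.

**Theorem 4.** *(i) If $\mathbb Ea_{12}^8\le K$ and $\mathbb Eb_{12}^8\le K$, then, with $c,C>0$ depending only on $K$,*
$$c(\gamma_3+n^{-1})\le\Delta_n\le C(\gamma_3+n^{-1}).$$
*(ii) For each $\tau\in(0,1]$ there are $c,C>0$ with the following property. Whenever $Cn^{-\tau}\le\eta\le c$, there exist bounded independent $X,Y$, with $\gamma_3$ arbitrarily small, such that $c\eta\le L\le C\eta$ and $\Delta_n\ge c\eta$.*

Part (i) gives the order of the error for every individual distribution in the class. Part (ii) shows that the joint dependence on $n$ and $\beta$ is optimal for every $\tau$.

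### 3.4. Some specific examples

**Proposition 1.** *Suppose that the eigenvalues of $\Sigma_x=\operatorname{cov}(X)$ lie in $[1/K,K]$, that*
$$\mathbb E\big|\|X_1-X_2\|^2-2\operatorname{tr}\Sigma_x\big|^s\le Kp^{s/2}\tag{5}$$
*with $s=4$, and that the same holds for $Y$, $\Sigma_y$ and $q$. Then, for all $n\ge4$ and $p,q\ge1$,*
$$\Delta_n\le C_K\{n^{-1}+(pq)^{-1/2}\}.$$
*If $p,q\to\infty$ and $pq=o(n^2)$, then*
$$\Delta_n\sim\frac1{3\sqrt\pi}\,\frac{\operatorname{tr}\Sigma_x^3\,\operatorname{tr}\Sigma_y^3}{(\operatorname{tr}\Sigma_x^2\,\operatorname{tr}\Sigma_y^2)^{3/2}}.$$
*If (5) holds with $s=8$ for both vectors, then also $\Delta_n\ge c_K\{n^{-1}+(pq)^{-1/2}\}$ for all $n,p,q$.*

By Rosenthal's inequality, (5) holds when the components are independent, or $m$-dependent with $m$ fixed, and have bounded moments of order $2s$. After a rotation, this includes Gaussian vectors. Table 1 compares the rates in that case.

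*Table 1. Rates for independent Gaussian vectors with bounded spectra.*

| Source | Upper bound on $\Delta_n$ |
|---|---|
| Gao et al. (2021) | $n^{-1/5}+(pq)^{-1/5}$ |
| Liu, Shao and Shi (2025), as recalled | $n^{-1/2}+(pq)^{-1/2}$ |
| Proposition 1 | $n^{-1}+(pq)^{-1/2}$, with a matching lower bound |

## 4. Discussions

In the setting of Proposition 1, the error of the normal approximation is governed by the skewness of $Q$ when $pq\ll n^2$, and by the sample size when $pq\gg n^2$. Our results concern the null hypothesis only, so the question of Han and Shen (2021) remains open under alternatives. We do not claim that the number 13 in (2) is the smallest possible. We have also not studied the effect of estimating $\gamma_3$ or the $\nu_j$.

## Appendix A. Proofs of main results

### A.1. Notation

The constants $c,C$ depend only on $\tau$, and also on $\delta$ or $K$ when the corresponding assumption is in force. We write $\|\cdot\|_s$ for the $L^s$ norm, $\phi_U$ for the characteristic function of $U$, $\sum^*$ for a sum over distinct indices, and $(n)_j$ for the falling factorial. Put
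$$c_n=\binom n2^{-1/2},\qquad N=L^{-1/\tau},\qquad L_0=n^{-\tau}\max(\beta_X,\beta_Y)^{1/2},\qquad \mu(t)=(1+|t|)^{-13/2}.$$
Theorems 2 and 3 are trivial when $N$ is bounded. In their proofs and in Appendix C we therefore assume that $N$ exceeds a large constant. Then $n\ge N$, $1/N\le L$ and $1/n\le L_0\le L\le1$.

Define
$$W=c_n\sum_{i<j}h_{ij},\qquad S=\frac{\mathcal V_n^*(X,Y)}{c_n\mathcal V(X)\mathcal V(Y)},\qquad v_X=\frac{\mathcal V_n^*(X)}{\mathcal V^2(X)},\qquad v_Y=\frac{\mathcal V_n^*(Y)}{\mathcal V^2(Y)},$$
so that $T_n=S/\sqrt{v_Xv_Y}$. We clip the denominator by setting
$$\omega(v)=\{\min(2,\max(1/2,v))\}^{-1/2},\qquad \rho=\omega(v_X)\omega(v_Y),\qquad \widetilde T=\rho S .$$
The lemmas used below are stated and proved in Appendix C.

### A.2. Proof of Theorem 1

Here $L\to0$. By (3), $\Delta_n\to0$ if and only if $\gamma_3\to0$, which is equivalent to $\gamma_4\to0$. Since $\Phi$ is continuous, $\Delta_n\to0$ is equivalent to convergence in distribution. ∎

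### A.3. Proof of Theorem 2

By Lemma 6, $\mathbb P(T_n\ne\widetilde T)\le CL$. By Lemma 1, $Q$ has a density bounded by $C$. Esseen's smoothing inequality therefore bounds the distance in the theorem by
$$CL+\frac CN+C\int_0^N|\phi_{\widetilde T}(t)-\phi_Q(t)|\frac{dt}t .$$
By Lemmas 5 and 6, the integral over $[0,\sqrt N]$ is at most $CL\int_0^\infty(1+t^5)\mu(t)\,dt\le CL$. By Lemmas 1 and 3(iii), the integral over $[\sqrt N,N]$ is at most $C/N\le CL$. ∎

### A.4. Proof of Theorem 3

The bound (4) is trivial if $\gamma_4>1/48$. Otherwise (2) holds with $\delta=1/2$, and Theorem 2 allows us to replace $T_n$ by $Q$. Use Lemma 1, the inequality $|e^z-1-z|\le|z|^2\max(1,|e^z|)$, and $\gamma_3^2\le\gamma_4$ to obtain
$$\Big|\phi_Q(t)-e^{-t^2/2}\Big(1+\frac{\sqrt2}3\gamma_3(\mathrm it)^3\Big)\Big|\le C\gamma_4(t^4+t^6)\mu(t).$$
Fourier inversion gives (4), and hence the upper bound in (3). The last assertion of the theorem follows from $\sup_x|(x^2-1)\Phi'(x)|=(2\pi)^{-1/2}$.

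For the lower bound, fix a smooth probability density $\varpi$ supported in $[1/2,1]$. The total variation of $x\mapsto\int e^{\mathrm istx}\varpi(t)\,dt$ is finite and does not depend on $s>0$. Integration by parts thus gives
$$\Big|\int\{\phi_{T_n}(st)-e^{-s^2t^2/2}\}\varpi(t)\,dt\Big|\le C\Delta_n .\tag{6}$$
For $|t|\le1$, Lemmas 1, 5 and 6 do not need (2), and they give
$$\phi_{T_n}(t)-e^{-t^2/2}=-\mathrm i\sqrt2\,\gamma_3t^3/3+O(\gamma_3t^4+L).$$
Applying (6) with a sufficiently small constant $s$ completes the proof. ∎

### A.5. Proof of Theorem 4

(i) Take $\tau=1$, so that $L\le C/n$. The upper bound follows from (3). For bounded $n$, the lower bound holds because $|T_n|\le n$ implies $\Delta_n\ge1-\Phi(n)$. For large $n$ and $|t|\le1$, Lemmas 1, 5 and 7 give
$$\phi_{T_n}(t)-e^{-t^2/2}=-\frac{t^2}n-\frac{\mathrm i\sqrt2}3\gamma_3t^3+O\Big(\frac{|t|^3}n+\gamma_3t^4+\frac1{n^2}\Big).$$
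One main term is real and the other is imaginary, so they cannot cancel. By (6),
$$C\Delta_n\ge(c-Cs)(s^2/n+s^3\gamma_3)-Cn^{-2},\qquad 0<s\le1 .$$
Now choose $s$ small and then $n$ large.

(ii) Let $\sigma>0$ satisfy $\sigma^2=\sqrt n$ with probability $\pi_0=\sqrt{\eta/n}$, and $\sigma^2=(1-\sqrt\eta)/(1-\pi_0)$ otherwise. Then $\mathbb E\sigma^2=1$ and $\mathbb E\sigma^r\asymp(\eta n^\tau)^{1/2}$. Let $U,U'$ be uniform on the unit spheres of $\mathbb R^k$ and $\mathbb R^{k^2}$, with $\sigma,U,U'$ independent. Put
$$X=\big(\sigma U,\ (\sqrt n-\sigma^2)^{1/2}U'\big),$$
and let $Y$ be an independent copy of $X$, with scale $\sigma'$.

Let $k\to\infty$ with $n$ fixed. The array $(\sqrt k\,X_i^{\mathsf T}X_j)_{i<j}$ converges in distribution, with all moments, to $(\sigma_i\sigma_jG_{ij})_{i<j}$, where the $G_{ij}$ are independent standard normal variables. Since $\|X_i-X_j\|^2=2\sqrt n-2X_i^{\mathsf T}X_j$, expanding the square root shows that $(a_{ij})_{i<j}$ has the same limit, again with all moments. Hence $\gamma_3\to0$, and for large $k$,
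$$L\asymp\eta,\qquad L_0\asymp\eta(\eta n^\tau)^{-1/2}.$$

Put $s_i=\sigma_i\sigma_i'$ and $V=c_n^2\sum_{i<j}s_i^2s_j^2$, so that $\mathbb EV=1$. With probability at least $\eta/2$, some $s_i^2$ equals $n$, and then $V\ge2(1-\sqrt\eta)^2\ge3/2$. Comparing the exponential with its tangent at $V=1$, we get for $1/2\le t\le1$
$$\lim_{k\to\infty}\phi_W(t)=\mathbb E\prod_{i<j}(1+t^2c_n^2s_i^2s_j^2)^{-1/2}\ge\mathbb Ee^{-t^2V/2}\ge e^{-t^2/2}+c\eta .$$
By Lemma 6, $|\phi_{T_n}(t)-\phi_W(t)|\le C\sqrt{LL_0}\le C\eta(\eta n^\tau)^{-1/4}$. When $\eta n^\tau$ and $k$ are large, (6) with $s=1$ gives $\Delta_n\ge c\eta$. ∎

## Appendix B. Proof of Proposition 1

We may assume $\mathbb EX=0$. Put $B=2\operatorname{tr}\Sigma_x\asymp p$ and $U=\|X_1-X_2\|^2/B-1$, so that $\|U\|_s\le Cp^{-1/2}$. We have $|\sqrt{1+U}-1|\le|U|$ and $|\sqrt{1+U}-1-U/2|\le U^2/2$. After double centering, these give
$$\|d(X_1,X_2)\|_s\le C,\qquad \|d(X_1,X_2)+B^{-1/2}X_1^{\mathsf T}X_2\|_2\le Cp^{-1/2}.$$

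The operator with kernel $B^{-1/2}x^{\mathsf T}x'$ has the same nonzero eigenvalues as $B^{-1/2}\Sigma_x$. Its Schatten 2-norm and 3-norm have orders $1$ and $p^{-1/6}$. In both norms, it is within $Cp^{-1/2}$ of the operator with kernel $-d$. For large $p$ it follows that $\mathcal V(X)\asymp1$ and
$$\mathbb E[a_{12}a_{23}a_{31}]=\{1+O(p^{-1/3})\}\frac{\operatorname{tr}\Sigma_x^3}{(\operatorname{tr}\Sigma_x^2)^{3/2}}\asymp p^{-1/2}.$$

For each of the finitely many remaining $p$, the admissible centered laws have bounded eighth moments and form a weakly compact set. On this set $\mathcal V(X)$ and $\mathbb E[a_{12}a_{23}a_{31}]$ are continuous and positive, so they are of order one.

The same holds for $Y$. Thus $\|a_{12}\|_s+\|b_{12}\|_s\le C$ and $\gamma_3\asymp(pq)^{-1/2}$. The assertions now follow from Theorem 3 with $\tau=1$, the bound $\gamma_4\le\gamma_3^{4/3}$, and Theorem 4(i). ∎

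## Appendix C. Some key lemmas and their proofs

We use three standard facts. The first is Rosenthal's inequality: for independent centered variables in a Hilbert space,
$$\mathbb E\Big\|\sum\xi_i\Big\|^r\le C\Big\{\Big(\sum\mathbb E\|\xi_i\|^2\Big)^{r/2}+\sum\mathbb E\|\xi_i\|^r\Big\}.$$
The second concerns a kernel $f$ of order $j$ that is centered in each argument. For $s>1$,
$$\Big\|\sum\nolimits^*f(Z_{i_1},\dots,Z_{i_j})\Big\|_s\le C_{j,s}\,n^{j/\min(s,2)}\|f\|_s\tag{7}$$
(Koroljuk and Borovskich, 1994, Chapter 2). The third is the representation
$$c_nS=\frac1{(n)_4}\sum\nolimits^*(a_{ij}b_{ij}-2a_{ij}b_{jk}+a_{ij}b_{kl})\tag{8}$$
(Gao et al., 2021, Lemma 5; Han and Shen, 2021, Proposition 2.1). With $a$ in place of $b$, the right side of (8) equals $v_X$.

Removing any twelve terms from $\sum\nu_j^2$ leaves at least $\delta$ under (2). Hence (2) implies
$$\sum\nolimits^*\nu_{j_1}^2\cdots\nu_{j_{13}}^2\ge\delta^{13}.\tag{9}$$

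*Lemma 3 assumes (2). Lemmas 1 and 4–6 assume it only for $|t|>1$, since it serves only to produce the factor $\mu(t)$.*

### C.1. Lemma 1 and its proof

**Lemma 1.** *We have $|\phi_Q(t)|\le C\mu(t)$. Moreover, $\phi_Q(t)=e^{-t^2/2+z(t)}$, where $z(0)=0$,*
$$|z'(t)|\le\sqrt2\,\gamma_3t^2,\qquad |z(t)+\mathrm i\sqrt2\,\gamma_3t^3/3|\le\gamma_4t^4 .$$

*Proof.* The first bound follows from $|\phi_Q(t)|^{-4}=\prod_j(1+2\nu_j^2t^2)$ and (9). The others follow from
$$z'(t)=-\mathrm i\sqrt2\,t^2\sum_j\frac{\nu_j^3}{1-\mathrm i\sqrt2\,\nu_jt}.\qquad∎$$

### C.2. Lemma 2 and its proof

Write $h(z,z')=\sum_j\nu_je_j(z)e_j(z')$, summing over the positive eigenvalues. The $e_j$ are centered and orthonormal, and we take each to be a product of eigenfunctions of $a$ and $b$.

For a standard Gaussian sequence $G=(G_j)$, put $e_j(G)=G_j$. The same series, converging in $L^2$, then defines $h(\zeta,\zeta')$ for independent $\zeta,\zeta'$, each of *type* $Z$ or $G$. A *hybrid sample* is an independent family $(\zeta_i)_{i\in I}$ of such variables, with $|I|\le n$. For a further independent $\zeta$ of either type, put
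$$W_I=c_n\sum_{i<j\text{ in }I}h(\zeta_i,\zeta_j),\qquad F_I(\zeta)=c_n\sum_{i\in I}h(\zeta,\zeta_i),\qquad [F_I]_s=(\mathbb E_\zeta|F_I(\zeta)|^s)^{1/s},$$
where $\mathbb E_\zeta$ integrates over $\zeta$ only. Let $M_s=n^{-1}L^{(s-2)/(r-2)}$, so that $M_r=L/n$.

**Lemma 2.**

*(i) The functions $\kappa(z)=\mathbb Eh(z,Z)^2$ and $\kappa_X(x)=\mathbb Ea(x,X)^2$ satisfy $\mathbb E\kappa^{1+\tau}\le\sqrt\beta$ and $\mathbb E\kappa_X^{1+\tau}\le\sqrt{\beta_X}$.*

*(ii) For $2\le s\le r$, we have $\mathbb E|F_I(\zeta)|^s\le\|[F_I]_s\|_r^s\le CM_s$.*

*(iii) We have $\|W\|_r\le C$, and $\|S-W\|_s\le C_sn^{-1/2}\|h_{12}\|_s$ for $s\ge2$.*

*(iv) Given the two unordered samples $\{X_i\}$ and $\{Y_i\}$, the variable $S$ has mean zero and variance $\frac{n-1}{n-3}v_Xv_Y$.*

*Proof.* (i) Put $\alpha=\mathbb E\kappa^{1+\tau}$, which is finite by Jensen's inequality. The kernel $h^2$ is positive semidefinite by the Schur product theorem. The Cauchy–Schwarz inequality for this kernel, followed by Hölder's inequality, gives
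$$\alpha^2=\big(\mathbb E[h_{12}^2\kappa(Z_1)^\tau]\big)^2\le\mathbb E[h_{12}^2]\,\mathbb E[h_{12}^2\kappa(Z_1)^\tau\kappa(Z_2)^\tau]\le\beta^{1/(1+\tau)}\alpha^{2\tau/(1+\tau)}.$$
Thus $\alpha\le\sqrt\beta$. The proof for $\kappa_X$ is identical.

(ii) By (i) and Gaussian moment bounds, for all types we have
$$\mathbb Eh(\zeta,\zeta')^2=1,\qquad \mathbb E\{\mathbb E_{\zeta'}h(\zeta,\zeta')^2\}^{r/2}\le C\sqrt\beta,\qquad \mathbb E|h(\zeta,\zeta')|^r\le C\beta .\tag{10}$$
Apply Rosenthal's inequality, first in $L^2$ and then conditionally on $\zeta$:
$$\mathbb E[F_I]_2^r\le C(n^{-r/2}+n^{1-r}\sqrt\beta)\le Cn^{-r/2},\qquad \mathbb E[F_I]_r^r\le C(n^{-r/2}\sqrt\beta+n^{1-r}\beta)\le CL/n .$$
If $1/s=(1-\lambda)/2+\lambda/r$, then $[F_I]_s\le[F_I]_2^{1-\lambda}[F_I]_r^\lambda$. Hölder's inequality now gives (ii).

(iii) For disjoint sets $I,J$ of at most $n$ observations each, Rosenthal's inequality gives
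$$\mathbb E\Big|c_n\sum_{i\in I,\,j\in J}h_{ij}\Big|^r\le C\big(n^{r/2}\mathbb E[F_I]_2^r+n\,\mathbb E[F_I]_r^r\big)\le C.\tag{11}$$
The variable $W$ is twice the average of these sums over all bipartitions of $\{1,\dots,n\}$. This proves the first bound. The second follows from (7) and (8), because $a_{12}b_{23}$ and $a_{12}b_{34}$ are centered in each $Z_i$ that they involve.

(iv) Conditionally, the two samples are matched by a uniform permutation $\pi$. The off-diagonal row sums of $A^*$ and $B^*$ vanish, so the mean is zero. With $\|A^*\|^2=\sum^*(A^*_{ij})^2$, they also give $\sum^*A^*_{ij}A^*_{ik}=-\|A^*\|^2$ and $\sum^*A^*_{ij}A^*_{kl}=2\|A^*\|^2$. As in Mantel (1967), it follows that
$$\mathbb E_\pi\Big(\sum\nolimits^*A^*_{ij}B^*_{\pi(i)\pi(j)}\Big)^2=\|A^*\|^2\|B^*\|^2\Big(\frac2{(n)_2}+\frac4{(n)_3}+\frac4{(n)_4}\Big)=\frac{2\|A^*\|^2\|B^*\|^2}{n(n-3)}.\qquad∎$$

### C.3. Lemma 3 and its proof

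We introduce a randomization that preserves the law of a hybrid sample. A *unit* of type $Z$ is a pair of observations, and *flipping* it exchanges their $Y$-values. For units $\xi=(Z_1,Z_2)$ and $\xi'=(Z_3,Z_4)$, put
$$g(\xi,\xi')=\tfrac14(a_{13}-a_{14}-a_{23}+a_{24})(b_{13}-b_{14}-b_{23}+b_{24}).$$
A unit of type $G$ is one Gaussian sequence. Flipping it changes its sign, and for such units $g=h$.

In both cases $g$ satisfies (10), and $g(\xi,\xi')=\sum_j\nu_j\psi_j(\xi)\psi_j(\xi')$ with centered orthonormal $\psi_j$. For type $Z$ and $e_j=e\otimes e'$, one takes $\psi_j(\xi)=\frac12\{e(X_1)-e(X_2)\}\{e'(Y_1)-e'(Y_2)\}$.

Take $n'\ge n/200$ disjoint units of one type. Put $m=\lceil n/N\rceil$ and $M=\lfloor n'/(26m)\rfloor\asymp N$. Form $26M$ disjoint blocks $\mathcal B_k$ of $m$ units, and let
$$\Gamma_{kl}=m^{-1}\sum_{\xi\in\mathcal B_k,\ \xi'\in\mathcal B_l}g(\xi,\xi').$$
Draw independent uniform signs $\varepsilon_k$, and flip all units in $\mathcal B_k$ when $\varepsilon_k=-1$. Call a real function of the signs *admissible* if it has the form
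$$\Theta(\varepsilon)=\frac{\theta m}n\sum_{k<l}\Gamma_{kl}\varepsilon_k\varepsilon_l+\text{an affine function},\qquad \tfrac12\le\theta\le10 .$$

If $J$ contains the units, then $W_J$ plus any sum of functions of single observations becomes admissible, with $\theta=nc_n$. In the original sample, $S$ also becomes admissible, with $\theta=nc_n(n-1)/(n-3)$. Indeed, flipping permutes the indices of $B^*$, and the centering terms of $A^*$ and $B^*$ cancel in the double differences that define $g$. Flipping does not change $\rho$. Hence $(1-\lambda)W+\lambda\widetilde T$ is admissible for $0\le\lambda\le1$.

**Lemma 3.**

*(i) There is an event $\mathcal E$, determined by the unflipped units, with $\mathbb P(\mathcal E^c)\le Ce^{-cN}$ and the following property. On $\mathcal E$, for every admissible $\Theta$, the function $\phi(t)=\mathbb E_\varepsilon e^{\mathrm it\Theta}$ satisfies*
$$|\phi(t)\phi(t+u)|\le C\big(|u|^{-1}+|u|/N\big)^{13/2}\qquad(t\in\mathbb R,\ u\neq0).\tag{12}$$
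*In particular, $|\phi(u)|\le C\mu(u)$ for $|u|\le\sqrt N$.*

*(ii) For a hybrid sample with $|J|\ge n/40$, any real measurable functions $\ell_j$, and $|t|\le\sqrt N$,*
$$\Big|\mathbb E\exp\Big(\mathrm itW_J+\mathrm i\sum_{j\in J}\ell_j(\zeta_j)\Big)\Big|\le C\mu(t).$$

*(iii) We have $\int_{\sqrt N}^N|\phi_{\widetilde T}(t)|\,dt/t\le C/N$.*

*Proof. Step 1: well-conditioned submatrices.* Arrange the blocks into $M$ row tuples $A$ and $M$ column tuples $B$, all disjoint and each of size 13. Let $\Gamma_{AB}$ be the corresponding $13\times13$ matrices.

Since $\sqrt\beta\le m^\tau$, the derivation of (11) applies with $g,m$ in place of $h,n$, and gives $\|\Gamma_{kl}\|_r\le C$. Each term of $\det\Gamma_{AB}$ is a product of independent entries. Hence $\|\det\Gamma_{AB}\|_r\le C$.

The block functions $m^{-1/2}\sum_{\xi\in\mathcal B_k}\psi_j(\xi)$ are orthonormal. Apply the Cauchy–Binet formula to a truncation of the series and pass to the limit in $L^2$. By (9),
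$$\mathbb E(\det\Gamma_{AB})^2=13!\sum\nolimits^*\nu_{j_1}^2\cdots\nu_{j_{13}}^2\ge\delta^{13}.$$
The Paley–Zygmund inequality now gives $\mathbb P(|\det\Gamma_{AB}|\ge c)\ge c$. Markov's inequality controls the entries. Hence there are constants $c_0,K_0$ such that, with probability at least $4c_0$, all singular values of $\Gamma_{AB}$ lie in $[1/K_0,K_0]$. Call such a pair $(A,B)$ *good*.

Let $\mathcal E$ be the event that at least $2c_0M^2$ pairs are good. The pairs split into $M$ cyclic diagonals, each consisting of $M$ independent pairs. Hoeffding's inequality gives $\mathbb P(\mathcal E^c)\le Me^{-cM}\le Ce^{-cN}$. On $\mathcal E$, at least $M'=\lceil c_0M\rceil$ column tuples have at least $M'$ good partners each.

*Step 2: symmetrization.* Let $\varepsilon'$ be an independent copy of $\varepsilon$, and put $q_{kl}=\theta m\Gamma_{kl}/n$. Then
$$\phi(t+u)\overline{\phi(t)}=\mathbb E\exp\{\mathrm i(t+u)\Theta(\varepsilon)-\mathrm it\Theta(\varepsilon')\}.$$
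Condition on $\Lambda=\{k:\varepsilon_k=\varepsilon_k'\}$ and on the signs outside $\Lambda$. The phase becomes $u\sum_{k<l\text{ in }\Lambda}q_{kl}\varepsilon_k\varepsilon_l$ plus an affine function.

Apply the Cauchy–Schwarz inequality, duplicating the row signs by a copy $\varepsilon''$, and then average over the column signs. This yields
$$|\phi(t)\phi(t+u)|^2\le\mathbb E\prod_{\text{columns }l\in\Lambda}\Big|\cos\Big(2u\sum_{\text{rows }k}q_{kl}\eta_k\Big)\Big|,\qquad \eta_k=\tfrac12(\varepsilon_k-\varepsilon_k'')\mathbf 1\{k\in\Lambda\}.$$
Average over the events $l\in\Lambda$, and use $(1+|\cos x|)/2\le\chi(2x)$, where $\chi(x)=(7+\cos x)/8$. The function $\chi$ is the characteristic function of a law on $\{-1,0,1\}$. Attach independent variables $\eta_l$ with this law to the columns. Then
$$|\phi(t)\phi(t+u)|^2\le H:=\mathbb E\exp\Big(\mathrm is\sum_{A,B}\eta_A^{\mathsf T}\Gamma_{AB}\eta_B\Big),\qquad s=\frac{4\theta m|u|}n\asymp\frac{|u|}N .$$
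The row variables have characteristic function $(3+\cos x)/4$, which lies between $0$ and $\chi(x)$.

*Step 3: reduction to one matrix.* For a vector $x$, write $\chi(x)=\prod_i\chi(x_i)$. Integrating out the column variables gives $H=\mathbb E\prod_B\chi(s\sum_A\Gamma_{AB}^{\mathsf T}\eta_A)$. All factors lie in $[0,1]$. Keep the $M'$ factors selected in Step 1 and apply Hölder's inequality. For one of these tuples $B$,
$$H\le\mathbb E\,\chi\Big(s\sum_A\Gamma_{AB}^{\mathsf T}\eta_A\Big)^{M'}\le\mathbb E\prod_A\chi(s\Gamma_{AB}V),$$
where $V\in\mathbb Z^{13}$ is a sum of $M'$ independent copies of $\eta_B$. Keep $M'$ good partners of $B$ and apply Hölder's inequality again. For one good matrix $\Gamma$,
$$H\le\mathbb E\,\chi(s\Gamma V)^{M'}.$$

*Step 4: a lattice sum.* We may assume $s\le1/(4K_0)$, since otherwise (12) is trivial. Partition $\mathbb Z^{13}$ into a grid of cubes of side $w=\lfloor1/(2K_0s)\rfloor$.

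Within one cube, the points $s\Gamma v$ are $s/K_0$-separated and form a set of diameter less than $\pi$. They therefore remain separated modulo $2\pi\mathbb Z^{13}$. Since $\chi(x)\le\exp\{-c\operatorname{dist}(x,2\pi\mathbb Z^{13})^2\}$, the sum of $\chi(s\Gamma v)^{M'}$ over a cube is at most $C\{1+1/(s\sqrt{M'})\}^{13}$.

The coordinates of $V$ are independent and unimodal, with atoms at most $C/\sqrt{M'}$. So the sum over all cubes of the largest atom in each is at most $(C/\sqrt{M'}+1/w)^{13}$. Consequently,
$$H\le C\Big\{\Big(\frac1{\sqrt{M'}}+s\Big)\Big(1+\frac1{s\sqrt{M'}}\Big)\Big\}^{13}\le C\Big(s+\frac1{sM'}\Big)^{13}.$$
This proves (12). Taking $t=0$ completes the proof of (i).

*Step 5: consequences.* For (ii), at least half of $J$ has one type, which supplies at least $n/200$ units. Apply (i), and note that $e^{-cN}\le C\mu(t)$ for $|t|\le\sqrt N$.

For (iii), take $\Theta=\widetilde T$ and work on $\mathcal E$. For $0<y\le1$, let $D_y=\{t\in[\sqrt N,N]:|\phi(t)|\ge y\}$. By (12), every point of $D_y$ is at least $cNy^{2/13}$. Also by (12), the distance between two points of $D_y$ is either at most $Cy^{-4/13}$ or at least $cNy^{4/13}$.

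Cover $[0,N]$ by $Cy^{-4/13}$ intervals shorter than $cNy^{4/13}$. This shows that $D_y$ has measure at most $Cy^{-8/13}$. Therefore
$$\int_{\sqrt N}^N|\phi(t)|\frac{dt}t=\int_0^1\int_{D_y}\frac{dt}t\,dy\le\frac CN\int_0^1y^{-10/13}dy\le\frac CN .$$
Now take expectations. The event $\mathcal E^c$ contributes at most $Ce^{-cN}\log N$. ∎

### C.4. Lemma 4 and its proof

Let $\Psi_j(x)=e^{\mathrm ix}-\sum_{l<j}(\mathrm ix)^l/l!$. Then $|\Psi_j(x)|\le2|x|^s$ for $j-1\le s\le j$.

Consider a hybrid sample with $|I|\ge n-2$, and let $f=F_I(\zeta)$. Let $P$ be a sum of integrable terms, each depending on $\zeta$ and on at most three of the $\zeta_i$. Split $I$ into 32 nearly equal parts, and put
$$f^*=\sum_{\text{parts }J}|F_J(\zeta)|,\qquad P^*=\sum_{\text{unions }J\text{ of parts}}|\mathbb E_JP|,$$
where $\mathbb E_J$ integrates out the variables in $J$. Note that $\|P^*\|_u\le C\|P\|_u$ for $u\ge1$.

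**Lemma 4.** *Let $|t|\le\sqrt N$, $1\le j\le4$ and $j-1\le s\le j$. Then*
$$|\mathbb E[Pe^{\mathrm itW_I}]|\le C\mu(t)\|P\|_1,\qquad |\mathbb E[P\Psi_j(tf)e^{\mathrm itW_I}]|\le C\mu(t)|t|^s\,\mathbb E[P^*(f^*)^s].\tag{13}$$
*In particular,*
$$|\mathbb E[P\Psi_2(tf)e^{\mathrm itW_I}]|\le C\mu(t)|t|^{r/2}\|P\|_2\sqrt{L/n}.\tag{14}$$

*Proof.* Group the parts into four quarters $I_1,\dots,I_4$. Each term of $P$ omits a quarter, so $\prod_k(1-\mathbb E_{I_k})P=0$. Thus $P$ is a signed sum of 15 conditional expectations $P_0$. Each is bounded by $P^*$ and does not involve some quarter. Integrating over that quarter first, and using Lemma 3(ii), proves the first bound.

For the second bound, split the omitted quarter into halves $J_1,J_2$. Put $x=tF_{J_1}(\zeta)$ and $y=tf-x$, and use the identity
$$\Psi_j(x+y)=\Psi_j(x)e^{\mathrm iy}+\sum_{l<j}\frac{(\mathrm ix)^l}{l!}\Psi_{j-l}(y).$$
In the first term, integrate over $J_2$ first. Lemma 3(ii) applies because $y$ is additive and $P_0\Psi_j(x)$ does not involve $J_2$.

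In the other terms, write $x$ as a sum over the four parts of $J_1$ and expand $x^l$. Since $l\le3$, each monomial omits a part, and we integrate over that part first.

Each of these integrations gives a factor $C\mu(t)$. The remaining factors are bounded by $CP^*(|t|f^*)^s$, which proves (13). For (14), take $s=r/2$ and apply the Cauchy–Schwarz inequality and Lemma 2(ii). ∎

### C.5. Lemma 5 and its proof

**Lemma 5.** *For $|t|\le\sqrt N$, we have $|\phi_W(t)-\phi_Q(t)|\le CL\mu(t)(|t|^{\min(r,3)}+t^6)$.*

*Proof. Step 1: Gaussian replacement.* Replace the observations by Gaussian sequences one at a time. At a given step, let $\zeta$ be the variable being replaced, let $I$ index the others, and put $f=F_I(\zeta)$. The statistic equals $W_I+f$. Given the other variables, the mean and variance of $f$ do not depend on the type of $\zeta$.

By (13) and Lemma 2(ii),
$$|\mathbb E[\Psi_{\lceil r\rceil}(tf)e^{\mathrm itW_I}]|\le C\mu(t)|t|^rL/n .$$
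This suffices when $r\le3$. When $r>3$ there is also a cubic term, which vanishes if $\zeta$ is Gaussian. We claim that for $\zeta=Z_0$ of type $Z$,
$$|\mathbb E[f^3e^{\mathrm itW_I}]|\le C\mu(t)(1+|t|^3)L/n .\tag{15}$$

*Step 2: removing the diagonal terms.* Assume $3<r\le4$. Put
$$x_i=c_nh(Z_0,\zeta_i),\qquad v_0=\mathbb E(f^2\mid Z_0),\qquad U=\sum_ix_i^2-v_0,\qquad P=\sum\nolimits^*x_ix_jx_k+3v_0f .$$
Then $f^3-P=3Uf-2\sum_ix_i^3$.

The von Bahr–Esseen inequality, applied conditionally on $Z_0$, gives $\mathbb E|U|^{r/2}\le Cn^{1-r}\beta=CL^2/n$. Lemma 2(ii) gives $\|f\|_{r/(r-2)}\le Cn^{-(r-2)/r}$. Hence $\mathbb E|Uf|\le CL^{4/r}/n\le CL/n$. Interpolation in (10) gives
$$\sum_i\mathbb E|x_i|^3\le Cn^{-2}\beta^{1/(2\tau)}=\frac C{nN}\le \frac{CL}n .$$
By the first bound in (13), it remains to prove (15) with $P$ in place of $f^3$.

*Step 3: a second replacement.* If all the $\zeta_i$, $i\in I$, are Gaussian, then $\mathbb E[Pe^{\mathrm itW_I}]=0$, because $P$ is odd and $W_I$ is even in these variables. We therefore replace the $\zeta_i$ one at a time again. This does not change $v_0$.

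At the step for $i$, write $P=P'+x_iP''$, where $P'$ and $P''$ do not involve $\zeta_i$. Put $I'=I\setminus\{i\}$ and $f'=F_{I'}(\zeta_i)$. Given all other variables, the means and covariances of $(x_i,f')$ do not depend on the type of $\zeta_i$. So it suffices to bound, for both types,
$$E_1=\mathbb E[(\mathbb E_{Z_0}P')\Psi_3(tf')e^{\mathrm itW_{I'}}],\qquad E_2=\mathbb E[x_iP''\Psi_2(tf')e^{\mathrm itW_{I'}}].$$

The cubic part of $P'$ is 27 times the average of $F_{J_1}(Z_0)F_{J_2}(Z_0)F_{J_3}(Z_0)$ over all three-colorings $(J_1,J_2,J_3)$ of $I'$. The $Z_0$-expectation of such a product is bounded in modulus by $[F_{J_1}]_3[F_{J_2}]_3[F_{J_3}]_3$, whose factors are independent. The linear part of $P'$ contributes at most $3\|v_0\|_{3/2}[F_{I'}]_3$, and $\mathbb Ev_0^{3/2}\le\mathbb E|f|^3\le CM_3$. Lemma 2(ii) thus gives $\|\mathbb E_{Z_0}P'\|_r\le CM_3$.

Apply (13) with $s=r-1$, integrate over $\zeta_i$, and use Hölder's inequality with exponents $r$ and $r/(r-1)$. We obtain
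$$|E_1|\le C\mu(t)|t|^{r-1}M_3M_{r-1}=C\mu(t)|t|^{r-1}L/n^2 .$$

Next, $P''=3\sum^*_{j,k\in I'}x_jx_k+3v_0$, so that $\mathbb E\{(x_iP'')^2\mid Z_0\}\le Cv_0^3/n$. Applying (14) conditionally on $Z_0$ gives
$$|E_2|\le C\mu(t)|t|^{r/2}M_3\sqrt L/n\le C\mu(t)|t|^{r/2}L/n^2,$$
because $1/(r-2)\ge1/2$. Summing over $i$ proves (15).

*Step 4: the Gaussian sample.* Let $W^G$ be the statistic when all $n$ variables are Gaussian. Steps 1–3 give the required bound for $|\phi_W-\phi_{W^G}|$. Diagonalizing the quadratic form $\sum_{i<j}y_iy_j$ shows that
$$\phi_{W^G}(t)=\phi_Q\big(t\sqrt{1-1/n}\big)\,\phi_Q\big(-t/\sqrt{n(n-1)}\big)^{n-1}.$$
By Lemma 1, both $\phi_{W^G}$ and $\phi_Q$ are bounded by $C\mu(t)$, and their exponents differ by at most $C|t|^3/n$. Hence $|\phi_{W^G}(t)-\phi_Q(t)|\le C\mu(t)|t|^3/n$. ∎

### C.6. Lemma 6 and its proof

**Lemma 6.** *We have $\mathbb P(T_n\ne\widetilde T)\le CL_0$, and*
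$$|\phi_{\widetilde T}(t)-\phi_W(t)|\le\begin{cases}C\sqrt{LL_0}\,|t|,&|t|\le1,\\ CL|t|^3\mu(t),&1<|t|\le\sqrt N.\end{cases}$$

*Proof. Step 1: the denominator.* By (8), the linear term in the Hoeffding decomposition of $v_X-1$ is $2n^{-1}\sum_i\{\kappa_X(X_i)-1\}$. By (7), the remaining terms have $L^{1+\tau}$ norm at most $C(\beta_Xn^{-2\tau})^{1/(1+\tau)}\le CL_0$.

Let $\bar\kappa$ be $\kappa_X\mathbf 1\{\kappa_X\le n\}$ minus its mean, and put
$$u_X=\frac2n\sum_i\bar\kappa(X_i),\qquad D_X=u_X^2+|v_X-1-u_X|.$$
Lemma 2(i) gives $\mathbb E\bar\kappa^2\le nL_0$ and $\mathbb E[\kappa_X\mathbf 1\{\kappa_X>n\}]\le L_0$. Hence $\mathbb ED_X\le CL_0$. Define $u_Y$ and $D_Y$ in the same way.

We have $\min\{(v_X-1)^2,|v_X-1|\}\le4D_X$, which proves the first assertion by Markov's inequality. Treating the cases $v_X\le2$ and $v_X>2$ separately, we also get
$$\{\omega(v_X)-1\}^2(1+v_X)+|\omega(v_X)-1+u_X/2|(1+\sqrt{v_X})\le CD_X .\tag{16}$$

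Put $u=(u_X+u_Y)/2$, and decompose $R=\widetilde T-W=(\rho-1)S+(S-W)$ as
$$R=R_1+R_2,\qquad R_1=(S-W)-uW,\qquad R_2=(\rho-1+u)S-u(S-W).$$
The two samples are independent and $\mathbb Ev_X=\mathbb Ev_Y=1$. So (16) gives
$$\mathbb E[(\rho-1)^2v_Xv_Y]+\mathbb E[|\rho-1+u|\sqrt{v_Xv_Y}]\le CL_0 .$$
Both $\rho$ and $u$ are functions of the unordered samples. By Lemma 2(iii) and (iv),
$$\mathbb ER^2+\mathbb E|R_2|\le CL_0 .\tag{17}$$
We shall use Taylor's formula in the form
$$e^{\mathrm it\widetilde T}-e^{\mathrm itW}-\mathrm itR_1e^{\mathrm itW}=\mathrm itR_2e^{\mathrm itW}-t^2\int_0^1(1-\lambda)R^2e^{\mathrm it(W+\lambda R)}d\lambda .\tag{18}$$

*Step 2: the term $R_1$.* Let $I=\{2,\dots,n\}$ and $f=F_I(Z_1)$, so that $W=W_I+f$. Integrating over $Y_1$ shows that
$$\mathbb E(f\mid X_1,Z_2,\dots,Z_n)=0 .\tag{19}$$
By (8) and exchangeability, $\mathbb E[(S-W)e^{\mathrm itW}]=\mathbb E[Pe^{\mathrm itW}]$, where
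$$P=\frac1{c_n(n-1)_3}\sum\nolimits^*_{j,k,l\in I}(a_{1j}b_{kl}-2a_{1j}b_{jk}).$$
The variable $P$ does not involve $Y_1$ and is centered in $X_1$. Applying (7) conditionally on $X_1$ gives $\|P\|_2\le C$. By (19), the constant and linear terms of $e^{\mathrm itf}$ contribute nothing. Hence (14) gives
$$|\mathbb E[(S-W)e^{\mathrm itW}]|=|\mathbb E[P\Psi_2(tf)e^{\mathrm itW_I}]|\le C\mu(t)|t|^{r/2}\sqrt{L/n}.$$

The same cancellations give
$$\mathbb E[u_XWe^{\mathrm itW}]=2\,\mathbb E\big[\bar\kappa(X_1)\{W_I\Psi_2(tf)+f\Psi_1(tf)\}e^{\mathrm itW_I}\big].$$
Apply (14) to the first term. Apply (13) with $s=\tau$ to the second, noting that $(\bar\kappa f)^*\le C|\bar\kappa|f^*$. Both terms are at most $C\mu(t)(1+t^2)\|\bar\kappa\|_2\sqrt{L/n}$. The argument for $u_Y$ is symmetric. Therefore
$$|\mathbb E[R_1e^{\mathrm itW}]|\le C\mu(t)(1+t^2)\sqrt{LL_0}.\tag{20}$$
For $|t|\le1$, the lemma follows from (17), (18) and (20).

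*Step 3: decay of the remainder.* Let $1<|t|\le\sqrt N$. Apply the randomization of Section C.3 to five disjoint groups of $\lfloor n/10\rfloor$ units. Let $\mathcal E$ be the intersection of the five events from Lemma 3(i).

Flipping does not change $\rho$ or $u$. Thus $R_2$ and $R^2$ are polynomials of degree at most four in the signs. As in the proof of Lemma 4, each is a signed sum of 31 of its conditional expectations, and each of these omits a group. With the other signs fixed, $W+\lambda R$ is admissible in the signs of that group. So on $\mathcal E$, the sign average of the right side of (18) has modulus at most
$$C\mu(t)\big(|t|\,\mathbb E_\varepsilon|R_2|+t^2\,\mathbb E_\varepsilon R^2\big).$$
By (17), the expectation of this bound is at most $CLt^2\mu(t)$.

On $\mathcal E^c$, bound the left side of (18) by $2+|t||R_1|$. Lemma 2(iii) gives $\|R_1\|_s\le C$ for $1/s=1/2+1/r<1$. By Hölder's inequality, $\mathcal E^c$ contributes at most $C|t|e^{-cN}\le CL\mu(t)$. Combining these bounds with (20) completes the proof. ∎

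### C.7. Lemma 7 and its proof

**Lemma 7.** *If $\mathbb Ea_{12}^8\le K$ and $\mathbb Eb_{12}^8\le K$, then for $|t|\le1$,*
$$\phi_{T_n}(t)-\phi_W(t)=-t^2/n+O(|t|^3/n+n^{-2}).$$

*Proof.* Use the notation of the previous proof, but without truncation, so that $\bar\kappa=\kappa_X-1$. By (7),
$$\|u_X\|_4+\|S-W\|_8\le Cn^{-1/2},\qquad \|v_X-1-u_X\|_4\le C/n,\qquad \|W\|_8\le C .$$
With (16), these give $\|R\|_{8/3}\le Cn^{-1/2}$ and $\|R_2\|_{8/5}\le C/n$. They also give $\mathbb P(T_n\ne\widetilde T)\le Cn^{-2}$.

Since $|\omega(v)^2v-1|\le C(v-1)^4$ for $v\ge0$, Lemma 2(iv) shows that $\mathbb E\widetilde T=0$ and $\mathbb E\widetilde T^2=1+2/n+O(n^{-2})$. As $\mathbb EW=0$ and $\mathbb EW^2=1$,
$$\phi_{T_n}(t)-\phi_W(t)=-t^2/n+\mathbb E[\Psi_3(t\widetilde T)-\Psi_3(tW)]+O(n^{-2}).$$
By Taylor's formula and Hölder's inequality, the expectation on the right differs from $\mathrm it\,\mathbb E[R_1\Psi_2(tW)]$ by at most
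$$C|t|^3\,\mathbb E\big[|R_2|W^2+R^2(|W|+|\widetilde T|)\big]\le C|t|^3/n .$$

The second derivatives of $x\mapsto\Psi_2(tx)$ and $x\mapsto x\Psi_2(tx)$ are bounded by $t^2$ and $3t^2|x|$, respectively. Expand both functions about $W_I$. The constant and linear terms cancel as in Step 2 of the proof of Lemma 6. Since $\|f\|_4\le Cn^{-1/2}$, we obtain
$$|\mathbb E[(S-W)\Psi_2(tW)]|\le t^2\,\mathbb E[|P|f^2]\le Ct^2/n,$$
$$|\mathbb E[u_XW\Psi_2(tW)]|\le Ct^2\,\mathbb E\big[|\bar\kappa(X_1)|f^2(|W_I|+|f|)\big]\le Ct^2/n .$$
The same bound holds for $u_Y$. Hence $|\mathbb E[R_1\Psi_2(tW)]|\le Ct^2/n$, which proves the lemma. ∎

## References

Bentkus, V. and Götze, F. (1996). Optimal rates of convergence in the CLT for quadratic forms. *Ann. Probab.* **24**, 466–490.

Bentkus, V. and Götze, F. (1999). Optimal bounds in non-Gaussian limit theorems for U-statistics. *Ann. Probab.* **27**, 454–521.

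Döbler, C. (2023). The Berry–Esseen bound in de Jong's CLT. arXiv:2307.03189.

Edelmann, D. (2026). Approximating the null distribution of generalized distance covariance. arXiv:2608.23793.

Gao, L., Fan, Y., Lv, J. and Shao, Q.-M. (2021). Asymptotic distributions of high-dimensional distance correlation inference. *Ann. Statist.* **49**, 1999–2020. arXiv:1910.12970.

Götze, F. (1979). Asymptotic expansions for bivariate von Mises functionals. *Z. Wahrsch. Verw. Gebiete* **50**, 333–355.

Han, Q. and Shen, Y. (2021). Generalized kernel distance covariance in high dimensions: non-null CLTs and power universality. arXiv:2106.07725.

Huang, K. H., Liu, X., Duncan, A. B. and Gandy, A. (2023). A high-dimensional convergence theorem for U-statistics with applications to kernel-based testing. *Proc. Conference on Learning Theory*.

Huo, X. and Székely, G. J. (2016). Fast computing for distance covariance. *Technometrics* **58**, 435–447.

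Koroljuk, V. S. and Borovskich, Yu. V. (1994). *Theory of U-Statistics*. Kluwer.

Liu, S.-H., Shao, Q.-M. and Shi, H. (2025). Berry–Esseen bounds for degenerate U-statistics with application to distance correlation. *Sci. China Math.*

Lyons, R. (2013). Distance covariance in metric spaces. *Ann. Probab.* **41**, 3284–3305.

Mantel, N. (1967). The detection of disease clustering and a generalized regression approach. *Cancer Res.* **27**, 209–220.

Székely, G. J. and Rizzo, M. L. (2013). The distance correlation t-test of independence in high dimension. *J. Multivariate Anal.* **117**, 193–213.

Székely, G. J. and Rizzo, M. L. (2014). Partial distance correlation with methods for dissimilarities. *Ann. Statist.* **42**, 2382–2412.

Székely, G. J., Rizzo, M. L. and Bakirov, N. K. (2007). Measuring and testing dependence by correlation of distances. *Ann. Statist.* **35**, 2769–2794.

Zhu, C., Zhang, X., Yao, S. and Shao, X. (2020). Distance-based and RKHS-based dependence metrics in high dimension. *Ann. Statist.* **48**, 3366–3394.
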